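\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Basin of attraction of the peaked periodic wave]{Basin of attraction of the peaked periodic wave in the reduced Ostrovsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The peaked periodic wave of the reduced Ostrovsky equation is known to be linearly unstable. We prove that it nevertheless attracts an open set of entropy solutions, which we characterize by one inequality for the $L^2$ norm. This set contains all large multiples of a generic initial profile and, to leading order, exactly one half of the small Lipschitz perturbations of the wave. We also prove that piecewise parabolic waves with any finite number of peaks attract open sets of solutions, and that these open sets accumulate at every smooth periodic wave.
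\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behaviour of periodic solutions to the reduced Ostrovsky equation
\begin{equation}\label{RO}
\left\{\begin{array}{l} u_t+uu_x=\partial_x^{-1}u,\quad t>0,\\ u|_{t=0}=u_0.\end{array}\right.
\end{equation}
Here $u_0$ lies in the space $\dot L^\infty_{\rm per}$ of bounded $2\pi$-periodic functions with zero mean, and $\partial_x^{-1}$ is the primitive with zero mean. The equation, also named after Ostrovsky and Hunter, models long waves in a rotating fluid \cite{Ostrovsky,Hunter}.

Smooth solutions exist for all times if $1-3u_0''>0$ \cite{GHJ,GrP,LMT}, whereas steep data break \cite{LPS}. After breaking they continue as entropy solutions \cite{CdR,CRR,ChR}, and their shocks dissipate the momentum $Q(u)=\int_0^{2\pi}u^2dx$. Without rotation, every periodic entropy solution with zero mean decays to zero \cite{Lax}. With rotation there are many solutions that never break, and one would like to know which of them the shocks select.

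The simplest candidates are the travelling waves. The smooth ones are spectrally stable \cite{GP17}, and orbitally stable at small amplitude \cite{JP}. Their family ends at the peaked wave \cite{Ostrovsky,BD}, which we write with its crest at the origin:
\[
U_*(z)=\frac{(z-\pi)^2}{6}-\frac{\pi^2}{18},\quad z\in[0,2\pi],\qquad c_*=\frac{\pi^2}{9},\qquad Q_*=Q(U_*).
\]
Geyer and Pelinovsky proved that this wave is linearly unstable, with perturbations growing like $e^{\pi t/6}$ in $L^2$ \cite{GP19}, and that it is spectrally unstable \cite{GP20}. The nonlinear evolution near the wave, including the motion of its peak, was left open in \cite{GP19}.

We show that the peaked wave is in fact an attractor. Let $Z=3U_*'$ be the periodic sawtooth with $Z(z)=z-\pi$ on $(0,2\pi)$, and put
\begin{equation}\label{Vs}
V_s=U_*+sZ,\qquad\text{so that}\qquad Q(V_s)=Q_*+\tfrac{2\pi^3}{3}s^2 .
\end{equation}
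The function $V_{1/(t+t_*)}(x-c_*t-a)$ is an entropy solution with one decaying shock at the crest. It is the periodic version \cite{LMT} of Lundmark's shockpeakon \cite{Lundmark}. Let $\B$ be the set of $u_0\in\dot L^\infty_{\rm per}$ for which there are $a,t_*\in\mathbb{R}$ and $C,\gamma>0$ with
\begin{equation}\label{conv}
\|u(t)-V_{1/(t+t_*)}(\cdot-c_*t-a)\|_{L^2}\le Ce^{-\gamma t}\quad\text{for all large }t.
\end{equation}
For these data $u(t)-U_*(\cdot-c_*t-a)\to0$ in $L^2$. The main results are collected in the next theorem. Open sets and closures refer to the $L^1$ norm on $\dot L^\infty_{\rm per}$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product over a period.

\begin{theorem}\label{main}
There are positive absolute constants $T_0,\delta_0,\omega_0,C_0$ with the following properties.
\begin{enumerate}
\item \emph{\bf Basin of attraction:} The set $\B$ is open, and $u_0\in\B$ if and only if
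\[
Q(u(t))\ge Q_*+10\,t^{-5/2}\quad\text{for at least one }t\ge T_0.
\]
\item \emph{\bf One-sided asymptotic stability:} Let $u_0=U_*+v$ with $0<\delta=\|v'\|_{L^\infty}\le\delta_0$. If $\langle U_*,v\rangle\ge C_0\delta^{5/4}$, then $u_0\in\B$, and $u(t)$ stays within $L^2$ distance $C_0\delta^{1/2}$ of the translates of $U_*$. If $\langle U_*,v\rangle\le-C_0\delta^2$, then this distance is bounded away from zero.
\item \emph{\bf Large data:} Let $g_0=\partial_x^{-1}u_0$. If the set
\[
\{x:\ g_0(x)\le\min g_0+C_0\log(2+\|u_0\|_{L^1})\}
\]
lies, modulo $2\pi$, in an interval of length $\omega_0$, then $u_0\in\B$. In particular, if $\partial_x^{-1}f$ attains its minimum at only one point per period, then $Af\in\B$ for all large $A$.
\item \emph{\bf Several peaks:} For every $n\ge1$, the set $\B_n$ of data whose solutions become piecewise parabolic with $n$ decaying shocks (Definition~\ref{defB}) is open, and $\B_1=\B$. The closure of $\bigcup_n\B_n$ contains every $u_0$ with $u_0''\le1/3$, and hence every smooth periodic travelling wave.
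\end{enumerate}
\end{theorem}

Part (1) is a gap theorem. By Lemma~\ref{lemN}, every entropy solution satisfies $Q\le Q_*+2\pi^3/(3t^2)$. Either this bound is attained asymptotically and \eqref{conv} holds, or $\limsup t^2(Q-Q_*)\le0$.

Part (2) decides whether the solution returns to the peaked wave in every Lipschitz direction $v$ with $\langle U_*,v\rangle\ne0$. For small $\delta>0$, exactly one of the two data $U_*\pm\delta v$ does so, and its peak then moves asymptotically with speed $c_*$. The hyperplane $\langle U_*,v\rangle=0$, on which the linear problem of \cite{GP19} is posed, is tangent to the boundary of the basin.

Part (3) applies, for example, to $u_0=A\sin x$. By scaling, it also describes weak rotation. For a generic $f$ and all small $\Omega>0$, the solution of $u_t+uu_x=\Omega\,\partial_x^{-1}u$ with data $f$ converges to the peaked wave $\Omega U_*(x-\Omega c_*t-a)$. Part (4) shows that peaked limits occur robustly even next to the smooth waves.

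The closest results known to us concern the Degasperis--Procesi equation on the line, of which \eqref{RO} is a short-wave limit. Its peakons are orbitally stable \cite{LL,KM} and asymptotically stable \cite{Molinet} under sign conditions that exclude shocks. On the line a perturbation can be left behind by the wave. On the circle it cannot, and we show that it is absorbed by a shock. We have found no earlier result giving convergence to a peaked periodic wave from an open set of data.

Besides the explicit solutions of \cite{Lundmark,LMT}, the proof borrows two ideas. Lemma~\ref{lemN} refines Oleinik's one-sided estimate, which was obtained for \eqref{RO} in \cite{CdR}. Lemma~\ref{lemflush} uses the collapse of backward characteristics onto a hyperbolic trajectory, as in the theory of the forced Burgers equation \cite{EKMS}. Here, however, the force depends on the solution, and the shock that separates the characteristics decays to zero.

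Section~\ref{s2} contains the estimates valid for all entropy solutions and describes the piecewise parabolic ones. Theorem~\ref{main} is proved in Section~\ref{s3}.

\section{Entropy solutions and piecewise parabolic waves}\label{s2}

We write $\|\cdot\|_q$ for the $L^q$ norm over a period, $g=\partial_x^{-1}u$, and $\varphi=\partial_x^{-2}u$. Since $\partial_x^{-1}f=-Z*f/2\pi$, the source in \eqref{RO} is a bounded operator on $L^1$ and on $L^\infty$, and $g$ is a Lipschitz function. We use the following standard facts about the Burgers equation with such a source; see \cite{Kruzhkov,CRR,ChR}, \cite[Chapters 6 and 11]{Dafermos} and \cite[Chapter 6]{CS}.

\begin{itemize}
\item[(E1)] There is a unique entropy solution $u\in C([0,\infty);L^1)$, bounded on bounded time intervals. It is the limit in $C([0,T];L^1)$ of the smooth solutions of $u_t+uu_x=\partial_x^{-1}u+\e u_{xx}$ with mollified data. Two entropy solutions satisfy $\|u(t)-\tilde u(t)\|_1\le e^{2t}\|u_0-\tilde u_0\|_1$.
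\item[(E2)] For $t>0$ the solution has bounded variation, and $Q$ decreases at the rate $\frac16\sum d^3$, summed over the jumps $d$ of $u(\cdot,t)$.
\item[(E3)] If $u(\cdot,T)$ is continuous at $x$, there is a unique curve $X$ with $X(T)=x$ that minimizes
\[
g(X(0),0)+\int_0^T\left[\tfrac12(X')^2+\varphi(X,t)\right]dt .
\]
We call it the \emph{characteristic issued from} $(x,T)$. For $0<t\le T$, the function $u(\cdot,t)$ is continuous at $X(t)$, and $X'=u(X,t)$, $X''=g(X,t)$. Characteristics issued from different points at time $T$ do not meet for $t>0$.
\end{itemize}

\begin{lemma}\label{lemN}
Every entropy solution satisfies
\begin{equation}\label{univ}
|u|\le c_*+\frac{\pi}{t},\qquad u_x\le\frac{\pi}{3}+\frac1t .
\end{equation}
There is a non-increasing function $N$ with $0\le N(t)\le2\pi/t^2$ such that, for $0<t_1<t_2$,
\begin{equation}\label{QN}
Q(u(t_1))\le Q_*+\frac{\pi^2}{3}N(t_1),\qquad Q(u(t_1))-Q(u(t_2))\le3N(t_1)^{3/2}(t_2-t_1).
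\end{equation}
If $u_0=U_*+v$ with $0<\delta=\|v'\|_\infty<1$, then $N$ can be chosen with $N\le230\,\delta$.
\end{lemma}

\begin{proof}
We work with the viscous solution and let $\e\to0$ at the end. Let $p$ be a periodic solution of
\[
p_t+up_x+p^2=u+\e p_{xx},
\]
which is the equation satisfied by $u_x$. Choose $p|_{t=0}$ so that
\[
\rho=p-u_x,\qquad \mu=1-3p_x
\]
are positive at $t=0$; a large constant will do. By the maximum principle, $p$ exists for all times. Subtracting the equations for $p$ and $u_x$, and differentiating the one for $p$, gives
\[
\rho_t+(u\rho)_x=-p\rho+\e\rho_{xx},\qquad \mu_t+(u\mu)_x=-2p\mu+2\rho+\e\mu_{xx}.
\]
Hence $\rho$ and $\mu$ stay positive. Note that $\int\mu\,dx=2\pi$. Put $\theta=\rho/\mu$, $E=\theta^2\mu$ and $N_\e=\int E\,dx$. The terms containing $p$ cancel in the equation for $E$:
\begin{equation}\label{Eeq}
E_t+(uE)_x=\e E_{xx}-kE,\qquad k=2\theta+2\e\theta_x^2/\theta^2>0.
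\end{equation}
By H\"older's inequality, $N_\e'\le-2\int\theta^3\mu\,dx\le-2N_\e^{3/2}/\sqrt{2\pi}$. Therefore $N_\e\le2\pi/t^2$, and
\[
\int p\,dx=\int\rho\,dx\le\sqrt{2\pi N_\e}\le2\pi/t .
\]

Since $U_**\mu=-Z*p$ and $u=-Z*(p-\rho)/2\pi$, we have the representation
\begin{equation}\label{rep}
u(x)=\frac{1}{2\pi}(U_**\mu+Z*\rho)(x)=\frac1{2\pi}\int_0^{2\pi}V_{\theta(y)}(x-y)\,\mu(y)\,dy .
\end{equation}
It gives the first bound in \eqref{univ}. The second follows from $u_x<p$, because $p$ differs from its mean by $U_*'*\mu/2\pi$ and $|U_*'|\le\pi/3$.

Formula \eqref{rep} expresses $u$ as an average in $L^2$. By \eqref{Vs}, the corresponding variance is
\[
\frac1{2\pi}\int\|V_{\theta(y)}(\cdot-y)-u\|_2^2\,\mu(y)\,dy=Q_*+\frac{\pi^2}{3}N_\e-Q(u)\ge0 .
\]
For later use we note that, since $V_\theta-U_*=\theta Z$, it follows that
\begin{equation}\label{var}
\frac1{2\pi}\int\|U_*(\cdot-y)-u\|_2^2\,\mu(y)\,dy\le\frac{4\pi^2}{3}N_\e-2\,(Q(u)-Q_*).
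\end{equation}

By Helly's theorem, $N_\e(t)\to N(t)$ for all $t>0$ along a sequence $\e\to0$, which we fix. This proves the first inequality in \eqref{QN}. Since $u_x=p-\rho$ with $p$ bounded uniformly in $\e$, the jumps of the limit have total size at most $\sqrt{2\pi N}$. The second inequality now follows from (E2).

If $u_0=U_*+v$, take for $p|_{t=0}$ the function $(1-\delta)U_*'+3\delta$, mollified in the same way as $u_0$. Then $\mu\ge\delta$ and $0<\rho\le6\delta$ at $t=0$, so that $N_\e\le72\pi\delta$.
\end{proof}

\begin{remark}\label{remK}
By \eqref{rep}, every entropy solution is within uniform distance $\pi/t$ of the set $\{w:\ w''\le1/3\}$ that appears in Theorem~\ref{main}(4).
\end{remark}

For $t\ge1$, \eqref{univ} gives $|u|\le5$ and $u_x\le3$. Averaging over a short interval to the left or right of a point then shows that
\begin{equation}\label{interp}
\|u(t)-W\|_\infty\le C\|u(t)-W\|_1^{1/2},\qquad t\ge1,
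\end{equation}
for every periodic $W$ with zero mean and bounded slope, with $C$ depending on the slope.

By a \emph{parabola} we always mean a polynomial $P$ with $P''=1/3$. The next lemma says that a solution which is nearly a parabola between two characteristics remains so.

\begin{lemma}\label{lemarc}
Let $X<Y$ be characteristics issued at time $T$, let $\lambda=Y-X$, and let $P(\cdot,t)$ be the parabola that agrees with $u(\cdot,t)$ at $X(t)$ and $Y(t)$. Then $\lambda''=\int_X^Yu\,dx$, and $D=\int_X^Y|u-P|\,dx$ satisfies
\[
D(T)\le D(t)\exp\int_t^T\lambda\,dt',\qquad 0<t<T .
\]
\end{lemma}

\begin{proof}
The formula for $\lambda''$ follows from (E3). Put $G=P_t+PP_x$. Then $G_{xx}=3P_xP_{xx}=P_x$, so $(g-G)_x=u-P$ up to a function of $t$. At $x=X(t)$ we have $G=\frac{d}{dt}P(X,t)=X''=g$, and likewise at $Y(t)$. Thus $g-G$ vanishes at both ends, and $|g-G|\le D$ between them. Kruzhkov's inequality gives
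\[
\partial_t|u-P|+\partial_x\left(\tfrac12|u-P|(u+P)\right)\le|g-G| .
\]
There is no flux through the two characteristics, because $u=P$ on them. Hence $D'\le\lambda D$.
\end{proof}

\begin{definition}
An \emph{$n$-shock profile} is a periodic function $V$ with zero mean that is a parabola between consecutive points $x_1<\dots<x_n<x_{n+1}=x_1+2\pi$. Its parameters are the points $x_j$, the jumps $d_j$ and the corners $M_j$, where
\[
d_j=V(x_j-)-V(x_j+),\qquad M_j=p_j^--p_j^+,\qquad p_j^\pm=V'(x_j\pm).
\]
We put $\ell_j=x_{j+1}-x_j$, and denote by $\bar u_j$ and $\bar p_j$ the means of the two one-sided limits of $V$ and $V'$ at $x_j$. The profile is an \emph{$n$-peak state} if all $d_j=0$ and all $M_j>0$. It is \emph{of type} $(\kappa,s)$ if $M_j\ge\kappa$, $\ell_j\ge\kappa$ and $\kappa s\le d_j\le s/\kappa$ for all $j$.
\end{definition}

We have $\sum M_j=2\pi/3$ and
\[
V=\frac1{2\pi}\sum_j\left[3M_jU_*(\cdot-x_j)+d_jZ(\cdot-x_j)\right].
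\]
Thus $\bar u_j$ and $\bar p_j$ are polynomials in the parameters. The $1$-shock profiles are the translates of $V_s$, with $d_1=2\pi s$.

\begin{definition}\label{defB}
We say that $u_0\in\B_n$ if there are $\kappa,\gamma,C>0$ and $n$-shock profiles $V(t)$ of type $(\kappa,1/t)$ such that $\|u(t)-V(t)\|_1\le Ce^{-\gamma t}$ for all large $t$.
\end{definition}

The profiles evolve by the shockpeakon equations (compare \cite{Lundmark,LMT})
\begin{equation}\label{ODE}
x_j'=\bar u_j,\qquad M_j'=-2\bar p_jM_j+\tfrac23d_j,\qquad d_j'=-\bar p_jd_j .
\end{equation}
They preserve $\sum M_j$, because $\sum2\bar p_jM_j=\sum[(p_j^-)^2-(p_j^+)^2]=\frac23\sum d_j$. For $n=1$ they reduce to $x_1'=c_*$ and $s'=-s^2$.

\begin{lemma}\label{lemODE}
{\rm(a)} A family of profiles that solves \eqref{ODE} with all $d_j\ge0$ is an entropy solution. If all $d_j=0$, then $(p_j^\pm)'=\bar u_j-(p_j^\pm)^2$.

{\rm(b)} Given $n$ and $\kappa$, there is $\kappa'>0$ with the following property. Let $\sigma(t)=(1/s+t)^{-1}$, and let a Lipschitz family of profiles start from type $(\kappa,s)$ and satisfy \eqref{ODE} up to errors of size $C_1\sigma^9$. If $s$ is small in terms of $n,\kappa,C_1$, then the profile is of type $(\kappa',\sigma(t))$ at each time $t\ge0$.
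\end{lemma}

\begin{proof}
(a) Let $R=V_t+(V^2/2)_x-\partial_x^{-1}V$. The first equation in \eqref{ODE} is the Rankine--Hugoniot condition, so $R$ is a bounded function. Between the shocks, $R_{xx}=0$. With $\pm$ denoting one-sided limits at $x_j(t)$, differentiation along this curve gives
\[
(V^\pm)'=R^\pm+\partial_x^{-1}V\pm\tfrac12d_jp_j^\pm,\qquad (p_j^\pm)'=R_x^\pm+V^\pm-(p_j^\pm)^2\pm\tfrac16d_j .
\]
So the other two equations in \eqref{ODE} say that $R$ and $R_x$ are continuous. Being affine, periodic and of zero mean, $R$ vanishes. Both claims follow.

(b) Put $h_j=d_j/M_j$. The two parabolas adjacent to $x_j$ intersect at $\tilde x_j=x_j-h_j$. There they have the value $\tilde u_j=\bar u_j-\bar p_jh_j+h_j^2/6$ and the mean slope $\tilde p_j=\bar p_j-h_j/3$. For exact solutions of \eqref{ODE} we find
\begin{equation}\label{tilde}
h_j'=\bar p_jh_j-\tfrac23h_j^2,\qquad \tilde x_j'=\tilde u_j+\tfrac12h_j^2,\qquad M_j'=-2\tilde p_jM_j .
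\end{equation}
Let $L_j=\tilde x_{j+1}-\tilde x_j$. A chord of a parabola has the mean of the slopes at its ends, so
\[
\frac{\tilde u_{j+1}-\tilde u_j}{L_j}=\frac12\left(\tilde p_j-\frac{M_j}{2}+\tilde p_{j+1}+\frac{M_{j+1}}{2}\right).
\]
Consequently $I=\prod_jM_jL_j^2$ and $q_j=\sqrt{M_j}/d_j$ satisfy
\[
(\log I)'=\sum_j\frac{h_{j+1}^2-h_j^2}{L_j},\qquad q_j'=\frac{1}{3\sqrt{M_j}} .
\]

Now consider the approximate solution, as long as it is of type $(\kappa'/2,\sigma)$. The two identities then hold up to errors $O(\sigma^7)$. In particular $(\log I)'=O(\sigma^2)$, and $I\ge I(0)/2$ if $s$ is small. The factors of $I$ are bounded above, so $M_j$ and $\ell_j$ have positive lower bounds depending only on $n$ and $\kappa$. The identity for $q_j$ then shows that $q_j\sigma$, and hence $d_j/\sigma$, lie between positive constants depending only on $n$ and $\kappa$. We choose $\kappa'$ according to these bounds and conclude by continuity.
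\end{proof}

\section{Convergence to peaked waves}\label{s3}

We first show that a solution near the $n$-peak states is exponentially close to an $n$-shock profile, provided that its characteristics do not circulate around the period. We then give two reasons why they cannot circulate. A shock blocks them, and circulation would make $N$ decay.

\subsection{Collapse of backward characteristics}

In this subsection and the next, constants may depend on $n$ and $\kappa$.

\begin{lemma}\label{lemflush}
Given $n$ and $\kappa\in(0,1)$, there are $\beta,c,C>0$ with the following property. Let $[T-\tau,T]\subset[1,\infty)$, and let $W(t)$ be a Lipschitz family of $n$-peak states on this interval with $M_j,\ell_j\ge\kappa$ and
\[
\|u-W\|_\infty+|x_j'-\bar u_j|+|M_j'+2\bar p_jM_j|\le\beta .
\]
Assume that every characteristic $X$ issued at time $T$ satisfies
\begin{equation}\label{wind}
(X-x_1)(T-\tau)-(X-x_1)(T)<6\pi .
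\end{equation}
Then there is an $n$-shock profile $\tilde V$, with break points within $\kappa/8$ of the points $x_j(T)$, such that $\|u(T)-\tilde V\|_1\le Ce^{-c\tau}$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ is large, since otherwise $\tilde V=W(T)$ will do. We fix a small $w>0$ in Step 2, and then take $\beta$ much smaller than $w$. Indices are extended periodically.

\emph{Step 1: motion between the crests.} For a characteristic in $(x_j,x_{j+1})$, put $\alpha=(X-x_j)/\ell_j$. Since $W$ is a parabola there,
\[
\alpha'=\frac{W(X)-(1-\alpha)\bar u_j-\alpha\bar u_{j+1}}{\ell_j}+O(\beta)=-\frac{\ell_j}{6}\alpha(1-\alpha)+O(\beta).
\]
Thus $\alpha'\le-c$ for $w\le\alpha\le1-w$. We call $[x_j-w\ell_{j-1},x_j+w\ell_j]$ the $j$-th \emph{crest zone}. A characteristic can leave a zone only towards the next zone on the left, and the passage takes a bounded time. By \eqref{wind}, the number of passages is bounded as well.

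\emph{Step 2: hyperbolicity of the crests.} Let two characteristics at distance $\lambda$ stay in the $j$-th zone during $[t_-,t_+]$. By Lemma~\ref{lemarc}, $\lambda''=(\bar u_j+O(w))\lambda$. By Lemma~\ref{lemODE}(a), $(p_j^\pm)'=\bar u_j-(p_j^\pm)^2+O(\beta)$. The bounded quantities
\[
A_+=\frac{\lambda'-p_j^+\lambda}{\sqrt{M_j}},\qquad A_-=\frac{p_j^-\lambda-\lambda'}{\sqrt{M_j}}
\]
have sum $\sqrt{M_j}\,\lambda$ and satisfy
\[
A_\pm'=\pm\tfrac12M_jA_\pm+O(wF),\qquad F=|A_+|+|A_-| .
\]
Integrating $A_+$ backward and $A_-$ forward gives
\[
F(t)\le Ce^{-\kappa(t-t_-)/2}+Ce^{-\kappa(t_+-t)/2}+Cw\int_{t_-}^{t_+}e^{-\kappa|t-t'|/2}F(t')\,dt' .
\]
For small $w$, the last term is absorbed in the supremum norm with the weight below, and we obtain
\begin{equation}\label{hyp}
\lambda(t)\le C\left(e^{-\kappa(t-t_-)/4}+e^{-\kappa(t_+-t)/4}\right).
\end{equation}

\emph{Step 3: good intervals.} Take points of continuity $y_0<\dots<y_n<y_{n+1}=y_0+2\pi$ of $u(\cdot,T)$ and the characteristics issued from them. By Step 1 there is an integer $J$ such that the times at which one of them is outside the zones form at most $J$ intervals, each of length at most $J$. For a constant $A\ge2$, put
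\[
\tau_i=A^{i-2J-1}\tau,\qquad 0\le i\le2J+1 .
\]
We may assume $\tau_0\ge J$. Each exceptional interval then meets at most two of the $2J+1$ intervals $(T-\tau_{i+1},T-\tau_i)$. Hence, during one of these intervals, each of our characteristics stays in a single zone.

There are only $n$ zones per period, so two consecutive characteristics share a zone. Let $\hat t$ be the midpoint of the time interval. By \eqref{hyp}, their distance satisfies
\[
\lambda(\hat t\,)\le Ce^{-\kappa(A-1)\tau_i/8},\qquad \int_{\hat t}^T\lambda\,dt\le C+2\pi\tau_i .
\]
In Lemma~\ref{lemarc} we have $D(\hat t\,)\le C\lambda(\hat t\,)$. Fixing $A$ with $\kappa(A-1)/8\ge2\pi+1$, we get
\[
D(T)\le\eta:=Ce^{-\tau_0}=Ce^{-c\tau}.
\]
Call an interval \emph{good} if $u(T)$ is within $\eta$ of some parabola in $L^1$ on that interval. We have proved that \emph{one of the $n+1$ intervals $[y_i,y_{i+1}]$ is good}.

\emph{Step 4: gluing.} Subintervals and increasing unions of good intervals are good. Since $W(T)$ has a corner at $x_j$, no good interval contains $[x_j-\kappa/8,x_j+\kappa/8]$ when $\beta$ and $\eta$ are small. Choose points of continuity $z_j$ and $z_j^\pm$ very close to the midpoint of $(x_j,x_{j+1})$ and to this midpoint shifted by $\pm\kappa/4$.

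Apply Step 3 to the points $z_j^-$, $z_j^+$ and $z_i$, $i\ne j$. All the intervals but one contain a corner, so $[z_j^-,z_j^+]$ is good. Next apply Step 3 to all the points $z_i$ together with a point of continuity $y\in(z_{j-1},z_j)$. It shows that $[z_{j-1},y]$ or $[y,z_j]$ is good. Let $a_j$ be the supremum of those $y$ for which $[z_{j-1},y]$ is good. Then both $[z_{j-1},a_j]$ and $[a_j,z_j]$ are good, and therefore $|a_j-x_j|\le\kappa/8$.

The intervals $[a_j,z_j]$ and $[z_j,a_{j+1}]$ overlap $[z_j^-,z_j^+]$ in lengths at least $\kappa/5$. Their parabolas therefore differ by $O(\eta)$, and one parabola approximates $u(T)$ within $C\eta$ on all of $[a_j,a_{j+1}]$. Subtracting the mean, which is $O(\eta)$, gives $\tilde V$.
\end{proof}

\subsection{Trapping by shocks}

\begin{lemma}\label{lemtrap}
Given $n$ and $\kappa\in(0,1)$, there are $K,s_0>0$ with the following property. If $t_0\ge1$, $0<s\le s_0$, and $\|u(t_0)-V^0\|_1\le s^K$ for an $n$-shock profile $V^0$ of type $(\kappa,s)$, then $u_0\in\B_n$. If $n=1$, then also $u_0\in\B$.
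\end{lemma}

\begin{proof}
We measure time from $t_0$ and use $\sigma$ and $\kappa'$ from Lemma~\ref{lemODE}(b). We construct profiles $V^0,V^1,\dots$ such that
\begin{itemize}
\item[(i)] $\eta_m:=\|u(m)-V^m\|_1\le\sigma(m)^{10}$;
\item[(ii)] the parameters of $V^{m+1}$ differ by at most $C(\eta_m+\eta_{m+1})/\sigma(m)$ from those obtained by solving \eqref{ODE} for unit time from $V^m$.
\end{itemize}
Suppose that $V^0,\dots,V^m$ are known. Define $V(t)$ on $[0,m+1]$ by solving \eqref{ODE} on each interval $[i,i+1]$, starting from $V^i$. For $i<m$, add to the parameters the correction, linear in time, that makes $V(i+1)=V^{i+1}$. By (i) and (ii), this family solves \eqref{ODE} up to $O(\sigma^9)$. By Lemma~\ref{lemODE} and (E1), it is of type $(\kappa',\sigma)$ and
\begin{equation}\label{close}
\|u(t)-V(t)\|_1\le C\sigma(t)^9,\qquad 0\le t\le m+1 .
\end{equation}

Let $\Lambda$ be a constant fixed below, and let $K=2\Lambda+11$. If $m+1\le\Lambda\log(1/s)$, we take $V^{m+1}=V(m+1)$. No correction has been made so far, so $\eta_{m+1}\le s^Ke^{2(m+1)}\le s^{11}$. This gives (i) for small $s$, and (ii) is trivial.

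For larger $m$ we use a barrier just to the left of a shock. Put $b=x_1-h_1/2$, where $h_1=d_1/M_1$. By \eqref{ODE} and \eqref{tilde},
\[
b'=\bar u_1-\tfrac12\bar p_1h_1+O(\sigma^2),\qquad
V(b)=\bar u_1+\tfrac12d_1-\tfrac12p_1^-h_1+O(\sigma^2)=b'+\tfrac14d_1+O(\sigma^2).
\]
The interval $[b,b+\sigma^4]$ contains no shock of $V$. Averaging over it and using $u_x\le3$ and \eqref{close}, we get $u(b\pm,t)\ge V(b)-C\sigma^4$. Hence
\[
u(b\pm,t)-b'\ge\tfrac18\kappa'\sigma>0 .
\]
No characteristic can therefore cross a curve $b+2\pi j$ from right to left, and \eqref{wind} holds on $[0,m+1]$.

Let $W(t)$ be the $n$-peak state with the same $x_j$ and $M_j$ as $V(t)$. By \eqref{close} and \eqref{interp}, the remaining hypotheses of Lemma~\ref{lemflush} hold, with $\kappa'$ in place of $\kappa$, when $s$ is small. We take for $V^{m+1}$ the profile given by that lemma, so that
\begin{equation}\label{expo}
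\eta_{m+1}\le Ce^{-c(m+1)} .
\end{equation}
With $\Lambda=22/c$ we have $e^{-c(m+1)/2}\le s^{11}$. Since $\sigma(m+1)\ge s/(m+2)$, this gives (i) for small $s$.

To check (ii), note that $V^{m+1}$ and $V(m+1)$ are within $\eta=e^2\eta_m+\eta_{m+1}$ of each other in $L^1$. Corresponding parabolas share an interval of length at least $\kappa'/2$, so they differ by $O(\eta)$. Between corresponding break points $x_j$ and $a_j$, the difference of the two profiles therefore has modulus $|d_j+M_j(x-x_j)|+O(\eta)$. This is at least $c\sigma$ for $|x-x_j|\le c\sigma$. Hence $|a_j-x_j|\le C\eta/\sigma$, and (ii) follows. The induction is complete.

By \eqref{expo} and (E1), $\|u(t)-V(t)\|_1$ decays exponentially, so $u_0\in\B_n$. If $n=1$, write $V(t)=V_{s(t)}(\cdot-x_1(t))$. By (ii) and \eqref{expo}, both $(1/s(t))'-1$ and $x_1'-c_*$ decay exponentially. Thus $1/s(t)-t$ and $x_1(t)-c_*t$ converge at an exponential rate. This gives \eqref{conv} in $L^1$, and also in $L^2$ because $u$ is bounded.
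\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
Let $u_0\in\B_n$. For large $t_0$, the hypothesis of Lemma~\ref{lemtrap} holds with $s=1/t_0$ and with strict inequality. By (E1) it holds for all nearby data, so $\B_n$ is open. The same lemma gives $\B_1\subset\B$, and the reverse inclusion is clear.

By Lemma~\ref{lemODE}, an $n$-peak state to which we add equal small jumps $d_j>0$ belongs to $\B_n$. If $u_0''\le1/3$, then $u_0=U_**\mu/2\pi$, where $\mu=1-3u_0''$ is a positive measure of mass $2\pi$. Approximating $\mu$ by finite sums of point masses shows that $u_0$ is a uniform limit of peak states. Finally, for a smooth wave $U(x-ct)$ with $U<c$, the product $(1-3U'')(c-U)^3$ is constant. Since $1-3U''$ has mean one, it is positive.
\end{proof}

\subsection{Trapping by an excess of momentum}

From now on $n=1$ and all constants are absolute.

\begin{lemma}\label{lemloop}
There are $\nu_0,c,C>0$ with the following property. Suppose that $N\le\nu_0$ and $Q(u)\ge Q_*$ on $[t_1,t_2]\subset[1,\infty)$, where $\tau=t_2-t_1\ge1$. Then there is a $C^1$ function $\xi(t)$ with
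\begin{equation}\label{xi}
\|u-U_*(\cdot-\xi)\|_2+|\xi'-c_*|\le CN^{1/2}.
\end{equation}
If some characteristic $X$ issued at time $t_2$ satisfies
\[
(X-\xi)(t_1)-(X-\xi)(t_2)\ge6\pi,
\]
then $N(t_2)\le(1-c\tau^{-1/2})N(t_1)$.
\end{lemma}

\begin{proof}
Letting $\e\to0$ in \eqref{var}, we find at each time a point $y$ with $\|u-U_*(\cdot-y)\|_2\le CN^{1/2}$. Let $\hat u=\int ue^{-ix}dx$. For $U_*(\cdot-y)$ this coefficient equals $\frac{2\pi}{3}e^{-iy}$. We may thus define $\xi$ by $\hat u=|\hat u|e^{-i\xi}$, and the first bound in \eqref{xi} follows. We have
\[
\hat u'=-\tfrac i2\int u^2e^{-ix}dx-i\hat u,\qquad \xi'=-\operatorname{Im}(\hat u'/\hat u).
\]
The resulting expression for $\xi'$ is Lipschitz in $u\in L^2$, and it equals $c_*$ on the translates of $U_*$. This gives the second bound.

Now return to the viscous solutions $u^\e$ of Lemma~\ref{lemN}. Let
\[
B(t)=[\xi+1,\xi+2],\qquad \Delta=N(t_1)-N(t_2).
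\]
For $y\in B$, the function $U_*(\cdot-y)$ is at a definite distance from $u$. So \eqref{var} gives $\int_B\mu\,dy\le CN(t_1)+o(1)$ as $\e\to0$. By \eqref{Eeq}, $2\iint\theta^3\mu\le\iint kE=\Delta+o(1)$, where the integrals are over a period and over $[t_1,t_2]$. H\"older's inequality yields
\begin{equation}\label{bulk}
\int_{t_1}^{t_2}\!\!\int_BE\,dx\,dt\le C\Delta^{2/3}(\tau N(t_1))^{1/3}+o(1).
\end{equation}

We show that the characteristic carries all of the density $E$ across $B$. Let $\tilde E\ge0$ solve the linear equation \eqref{Eeq} on the whole line, with initial value at $t_1$ equal to $E$ on $[X(t_1),X(t_1)+2\pi)$ and to zero elsewhere. The periodization of $\tilde E$ is $E$. Put
\[
H(t)=\int_{\mathbb{R}}(x-X-2\pi)_+^2\,\tilde E\,dx,\qquad\text{so that } H(t_1)=0 .
\]
Using $u^\e_x\le3$ and periodicity, we get
\[
H'\le7H+\left(|u^\e(X,t)-X'|^2+2\e\right)N_\e .
\]
The functions $u^\e-3x$ are monotone, so they converge at the points of continuity of their limit. Thus $u^\e(X,t)\to X'(t)$ boundedly, and $H(t_2)\to0$.

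By hypothesis there is an integer $j$ with
\[
(X-\xi)(t_2)+2\pi\le2\pi j,\qquad 2\pi j+2\pi\le(X-\xi)(t_1).
\]
Let $\chi(r)$ be a smooth step rising from $0$ to $1$ on $[2\pi j+1,2\pi j+2]$, and put $S(t)=\int\chi(x-\xi)\tilde E\,dx$. Then $S(t_1)=N_\e(t_1)$ and $S(t_2)\le H(t_2)$. On the other hand,
\[
S'=\int\left[(u^\e-\xi')\chi'+\e\chi''-k\chi\right]\tilde E\,dx\ge-C\int_BE\,dx-\int_0^{2\pi}kE\,dx .
\]
Integrating in time, using \eqref{bulk} and letting $\e\to0$, we obtain
\[
N(t_1)\le\Delta+C\Delta^{2/3}(\tau N(t_1))^{1/3}.
\]
Since $\Delta\le N(t_1)$ and $\tau\ge1$, this implies $\Delta\ge c\tau^{-1/2}N(t_1)$.
\end{proof}

\begin{lemma}\label{lemcrit}
There is $\nu_1>0$ with the following property. If $0<\nu\le\nu_1$, and if $N(t_1)\le\nu$ and $Q(u(t_1))\ge Q_*+\nu^{5/4}$ at some time $t_1\ge1$, then $u_0\in\B$.
\end{lemma}

\begin{proof}
On the interval $[t_1,t_1+\nu^{-1/5}]$, the two inequalities \eqref{QN} give
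\begin{equation}\label{excess}
\frac{\pi^2}{3}\nu\ge\frac{\pi^2}{3}N\ge Q(u)-Q_*\ge\nu^{5/4}-3\nu^{13/10}\ge\tfrac12\nu^{5/4}.
\end{equation}
This interval contains $\lfloor\tau\rfloor$ consecutive windows of length $\tau=\nu^{-1/10}$. If $N$ decreased by the factor $1-c\tau^{-1/2}$ in each of them, its final value would be at most $\exp(-c\nu^{-1/20}/2)$. For small $\nu$ this contradicts \eqref{excess}. By Lemma~\ref{lemloop}, there is therefore a window $[T-\tau,T]$ on which \eqref{wind} holds with $x_1=\xi$.

By \eqref{xi} and \eqref{interp}, Lemma~\ref{lemflush} applies with $W=U_*(\cdot-\xi)$. It gives $s,a\in\mathbb{R}$ with
\[
\|u(T)-V_s(\cdot-a)\|_1\le\eta:=C\exp(-c\nu^{-1/10}).
\]
Then $s$ is bounded, and \eqref{Vs} and \eqref{excess} give $c\nu^{5/4}\le s^2\le C\nu$.

To find the sign of $s$, compare the means of $u(T)$ over $(a-\sqrt\eta,a)$ and $(a,a+\sqrt\eta)$. Since $u_x\le3$, we obtain $s\ge-C\sqrt\eta$, and hence $s>0$. Thus $V_s(\cdot-a)$ is of type $(1/7,s)$. For small $\nu$ we have $s\le s_0$ and $\eta\le s^K$, so Lemma~\ref{lemtrap} applies.
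\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
We already know that $\B=\B_1$ is open. If $u_0\in\B$, then $t^2(Q(u(t))-Q_*)\to2\pi^3/3$ by \eqref{Vs}, so the inequality in (1) holds for large $t$. Conversely, suppose that it holds at some $t\ge T_0$. Since $(2\pi)^{5/4}<10$, Lemma~\ref{lemcrit} applies with $\nu=2\pi/t^2$, provided that $T_0$ is large.

For (2), note that $Q(u_0)=Q_*+2\langle U_*,v\rangle+\|v\|_2^2$, and take $\nu=230\,\delta$. By Lemma~\ref{lemN}, $N\le\nu$. If $\langle U_*,v\rangle\ge C_0\delta^{5/4}$ with $C_0$ large, then
\[
Q(u(1))\ge Q_*+2C_0\delta^{5/4}-3\nu^{3/2}\ge Q_*+\nu^{5/4},
\]
and Lemma~\ref{lemcrit} gives $u_0\in\B$. Now $Q(u(t))$ decreases to $Q_*$, so \eqref{var} bounds the distance from the translates of $U_*$ by $C\delta^{1/2}$ at all times.

If $\langle U_*,v\rangle\le-C_0\delta^2$, then $Q(u_0)<Q_*$, because $\|v\|_2^2\le2\pi\delta^2$. The distance is then at least $\|U_*\|_2-\|u_0\|_2>0$ at all times.
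\end{proof}

\subsection{Large data}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Put $T=1/100$ and $\omega=\omega_0\le T/2$. We show that $u(T)$ is within $C\omega$ in $L^1$ of the compact set
\[
\{V_s(\cdot-a):\ 50\le s\le200,\ a\in\mathbb{R}\}.
\]
This set lies in the open set $\B$. So for small $\omega$ we have $u(T)\in\B$, and hence $u_0\in\B$.

For $t\le1$, \eqref{univ} gives $|u|\le5/t$ and $u_x\le3/t$. Together with (E1), this yields
\[
\int_0^T(\max\varphi-\min\varphi)\,dt\le C\int_0^1\min\{\|u_0\|_1,1/t\}\,dt\le C\log(2+\|u_0\|_1).
\]
Let $X$ be a characteristic issued at time $T$. In (E3), compare it with the straight path that starts at the nearest minimum point of $g_0$. This gives
\[
g_0(X(0))\le\min g_0+\frac{\pi^2}{2T}+C\log(2+\|u_0\|_1).
\]
If $C_0$ is large, $X(0)$ therefore lies, modulo $2\pi$, in the given interval of length $\omega$. The point $X(0)$ depends monotonically on $X(T)$. So there is $a$ such that all characteristics issued from $(a-2\pi,a)$ start in the same translate of that interval.

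Let $\lambda$ be the distance between two of them. Then $\lambda(0)\le\omega$ and $\lambda\le2\pi$, and $|\lambda''|\le5\lambda/t$ by Lemma~\ref{lemarc}. The Dirichlet Green function of $-d^2/dt^2$ on $[0,T]$ is at most $\min\{t,t'\}$. With $\Gamma=\sup\lambda(t)/(\omega+t)$, we obtain
\[
\lambda(t)\le\omega+\frac{2\pi t}{T}+5\Gamma\int_0^T\min\{t,t'\}\frac{\omega+t'}{t'}\,dt'\le\left(\frac{2\pi}{T}+5T\Gamma\right)(\omega+t).
\]
Hence $\Gamma\le C$. It follows that $\lambda''$, and therefore $\lambda'$, is bounded on $[\omega,T]$.

At $t=\omega$ we have $\lambda\le C\omega$. Since $u_x\le3/\omega$, the oscillation of $u$ between the two characteristics is at most $|\lambda'|+6\lambda/\omega\le C$. So $D(\omega)\le C\omega$ in Lemma~\ref{lemarc}, and thus $D(T)\le C\omega$. Moreover,
\[
|T\lambda'(T)-\lambda(T)|=\left|\int_0^Tt\lambda''dt-\lambda(0)\right|\le10\pi T+\omega .
\]

Now let the two end points tend to $a-2\pi$ and $a$. Then $\lambda(T)\to2\pi$, and $\lambda'(T)\to2\pi s$ for some $s\in[50,200]$. The interpolating parabola tends to $V_s(\cdot-a)$ plus a constant, and this constant is $O(\omega)$ because $u$ has zero mean. This proves the claim.

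Finally, let $u_0=Af$. The set in (3) consists of the points where $\partial_x^{-1}f$ exceeds its minimum by at most $C_0A^{-1}\log(2+A\|f\|_1)$. If the minimum point is unique, the set shrinks to this point as $A\to\infty$.
\end{proof}

\section{Discussion}

We have shown that the peaked periodic wave is the end state of an open set of solutions of \eqref{RO}, which includes generic large data. This is consistent with its linear instability. The growth found in \cite{GP19} comes from the compression of a perturbation on one side of the crest, and it is accompanied by expansion on the other side. In the nonlinear problem, an excess of momentum turns the compression into a shock that absorbs the incoming characteristics. The shock weakens only like $1/t$, whereas the expansion restores the parabolic shape exponentially fast.

Several questions are not settled here. The constants in Theorem~\ref{main} are absolute, but the proof gives no useful values for them. Part (2) concerns perturbations that are small in the Lipschitz norm, and it does not decide the case $\langle U_*,v\rangle=0$. By Remark~\ref{remK} and Part (4), the open set $\bigcup_n\B_n$ accumulates at every possible limit state. We conjecture that it is dense in $\dot L^\infty_{\rm per}$ for the $L^1$ norm, so that a generic entropy solution ends with finitely many peaks. A proof would have to control solutions in which a corner $M_j$ or a gap $\ell_j$ degenerates as $t\to\infty$, and our estimates do not do this.

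\end{document}
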